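\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}

\title[Identification of an algebraic domain by a Gram determinant]{A Gram determinant proof that finitely many generalized polarization tensors identify an algebraic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be the minimal polynomial, of degree $d$, of the boundary of a planar algebraic domain. A theorem of Ammari, Putinar, Steenkamp and Triki states that, outside a discrete set of contrasts, $g$ spans the kernel of the matrix of generalized polarization tensors $M_{\alpha\beta}$, $|\alpha|\le 2d$, $|\beta|\le d$. We give a proof of a few lines based on one Gram determinant. Like the original proof, it needs $\nabla g$ to point to the same side of the boundary throughout. This is automatic when the boundary is the whole zero set of $g$, but it fails for some domains allowed by the original statement. For those domains we prove the same conclusion with $|\alpha|\le 6d-6$; we do not reach $2d$.
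\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A conductivity inclusion perturbs a harmonic background field, and the expansion of the perturbation at infinity is expressed through the generalized polarization tensors (GPTs) of the inclusion. These tensors are used as shape descriptors in imaging \cite{AK}. Since only finitely many are available in practice, one looks for classes of shapes that finitely many GPTs can identify. Ammari, Putinar, Steenkamp and Triki \cite[Theorem 5.1]{APST} provided such a class. For a Lipschitz domain with algebraic boundary, they recover the minimal polynomial $g$ of the boundary from the kernel of a finite matrix of GPTs, for all contrasts outside a discrete set.

The aim of this note is to simplify their proof. We write down one determinant of GPTs which is holomorphic in the contrast and which, after scaling, tends to a Gram determinant at infinity. Its zeros form the exceptional set.

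The scope of the result needs a comment. The proof in \cite{APST} uses the formula $\nu=\nabla g/|\nabla g|$ for the outward normal. Up to a global sign, the formula holds when the boundary is a union of whole algebraic curves, as it is described in Section 4 of that paper. Their Definition 4.1, however, only asks the boundary to be \emph{contained} in such a union, and then the formula can fail (Example \ref{ex}). Our short proof gives the theorem, with the original bound $|\alpha|\le2d$, whenever the formula holds. For the remaining domains, which the argument of \cite{APST} does not cover, we prove the conclusion with $|\alpha|\le 6d-6$ by a longer argument. For these domains we fall short of the statement printed in \cite{APST}: we neither prove nor disprove that $2d$ suffices.

Section \ref{s:gpt} fixes the notation for GPTs, Section \ref{s:prob} reviews earlier work, and Section \ref{s:alg} describes the domains. The main result is Theorem \ref{main}, and the short proof follows it in Section \ref{s:main}. Section \ref{s:sign} is needed only for the remaining domains. We conclude in Section \ref{s:end}.

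\section{Generalized polarization tensors}\label{s:gpt}

Let $G\subset\R^2$ be a nonempty bounded open set with Lipschitz boundary, not necessarily connected. Write $\nu$ for its outward unit normal and $d\sigma$ for arc length. The Neumann--Poincar\'e operator
\[
\mathcal K^*[\phi](x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\p G}\frac{\langle x-y,\nu(x)\rangle}{|x-y|^2}\,\phi(y)\,d\sigma(y)
\]
is bounded on $H^{-1/2}(\p G)$, and its spectrum lies in $[-1/2,1/2]$; see \cite{AK,CL,KPS}. This standard fact, on which the definition of the GPTs rests, is all that we use about $\mathcal K^*$.

For a contrast $\lambda$ in the connected open set $\C_0:=\C\setminus[-1/2,1/2]$ and polynomials $p,q$, put
\[
M_\lambda(q,p):=\int_{\p G}p\,(\lambda I-\mathcal K^*)^{-1}[\p_\nu q]\,d\sigma ,
\]
where the integral denotes the bilinear pairing of $H^{1/2}$ with $H^{-1/2}$. The GPTs are the numbers $M_{\alpha\beta}(\lambda,G):=M_\lambda(x^\alpha,x^\beta)$, where $x^\alpha=x_1^{\alpha_1}x_2^{\alpha_2}$ and zero multi-indices are allowed. The resolvent of a bounded operator is holomorphic off the spectrum, and $\lambda(\lambda I-\mathcal K^*)^{-1}\to I$ at infinity. Hence $M_\lambda(q,p)$ is holomorphic in $\lambda\in\C_0$, and
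\begin{equation}\label{limit}
\lim_{\lambda\to\infty}\lambda M_\lambda(q,p)=\int_{\p G}p\,\p_\nu q\,d\sigma .
\end{equation}

\section{Shape reconstruction problem}\label{s:prob}

Ammari and Kang \cite{AK03} proved that the complete family of GPTs determines the inclusion and the contrast. A direct proof for analytic Jordan domains was recently given by Ammari and Colbrook \cite[Appendix B]{AC}. The finite problem asks what a truncation of this family determines. For area moments in place of GPTs, Lasserre and Putinar \cite{LP} obtained the minimal polynomial of an algebraic boundary from the kernel of a moment matrix, by producing the boundary integral of a square. The theorem of \cite{APST} is the counterpart for GPTs; its stability is studied in \cite{APST2}.

The proof in \cite{APST} extends the rescaled GPT matrix holomorphically in $1/\lambda$ and computes its kernel at $1/\lambda=0$ by testing with multiples of $g$. It notes that maximal rank is a generic property. To establish this, it restricts the matrix to the orthogonal complement of $g$, composes with a left inverse, and applies Steinberg's analytic Fredholm theorem. The limit $\lambda\to\infty$ and the test polynomials used below come from that proof. Our simplification is to use these polynomials from the start, at every contrast. The matrix then becomes square, and the separate kernel lemma, the left inverse and the Fredholm theorem are no longer needed.

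\section{Real algebraic domains}\label{s:alg}

Let $\R_k[x]$ be the space of real polynomials of degree at most $k$ in two variables, and let $r_k=(k+1)(k+2)/2$ be its dimension. A polynomial is \emph{normalized} if its leading coefficient in the graded lexicographic order is $1$.

\begin{definition}
A set $G$ as in Section \ref{s:gpt} is an \emph{algebraic domain of degree $d$} if the ideal of real polynomials vanishing on $\p G$ is generated by a normalized polynomial $g$ of degree $d$.
\end{definition}

This includes every domain in \cite[Theorem 5.1]{APST}; the condition $g(0)=0$ imposed there will not be needed. Since $G$ is bounded, $d\ge2$.

The generator $g$ is square-free, because the product of its distinct irreducible factors also vanishes on $\p G$. Thus the curve $\{g=0\}$ has finitely many singular points. The tangential derivative of $g$ along $\p G$ is zero, so
\begin{equation}\label{grad}
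\nabla g=(\p_\nu g)\,\nu\quad\text{and}\quad|\p_\nu g|=|\nabla g|>0\qquad\text{a.e. on }\p G .
\end{equation}
Nonempty relatively open subsets of $\p G$ have positive length. Therefore a polynomial in $\R_d[x]$ that vanishes a.e.\ on $\p G$ vanishes on all of $\p G$, and is a constant multiple of $g$.

\begin{definition}
The domain $G$ is \emph{one-signed} if $\p_\nu g$ has the same sign a.e.\ on $\p G$.
\end{definition}

By \eqref{grad}, this says that $\nu=\nabla g/|\nabla g|$, after replacing $g$ by $-g$ if necessary. It is the formula used in the proof of \cite[Lemma 5.1]{APST}.

The condition holds whenever $g$ does not change sign in $G$, for instance when $G$ is a component of $\{g\neq0\}$. It also holds whenever $\p G=\{g=0\}$. Indeed, if $\chi_G$ is the indicator function of $G$, then $g$ and $2\chi_G-1$ both change sign exactly across the smooth arcs of the curve. The sign of their product therefore extends to a locally constant function on the plane minus a finite set, and so is constant.

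\begin{example}\label{ex}
Remove the closed first quadrant from the open unit disk. The result is an algebraic domain of degree $4$, with $g=x_1x_2(x_1^2+x_2^2-1)$. On the circular arc $\p_\nu g=2x_1x_2$ takes both signs, so this domain is not one-signed. A similar sector appears in \cite{LP}.
\end{example}

\section{Main results}\label{s:main}

\begin{theorem}\label{main}
Let $G$ be an algebraic domain of degree $d$, and let $\mathbf g$ be the coefficient vector of its minimal polynomial $g$. Assume either that
\begin{itemize}
\item[(a)] $G$ is one-signed and $N=2d$, or that
\item[(b)] $N=6d-6$.
\end{itemize}
Then there is a bounded set $\Sigma\subset\C_0$, with no accumulation point in $\C_0$, such that for each fixed $\lambda\in\C_0\setminus\Sigma$ the solutions $(p_\beta)\in\C^{r_d}$ of
\begin{equation}\label{system}
\sum_{|\beta|\le d}M_{\alpha\beta}(\lambda,G)\,p_\beta=0,\qquad|\alpha|\le N,
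\end{equation}
are exactly the multiples of $\mathbf g$. In particular, $\mathbf g$ is the unique normalized solution.
\end{theorem}

With $p=\sum p_\beta x^\beta$, the system \eqref{system} says that $M_\lambda(q,p)=0$ for all $q\in\R_N[x]$.

\begin{proof}[Proof in case \textup{(a)}]
\emph{Step 1.} Since $g$ vanishes on $\p G$, we have $M_\lambda(q,g)=0$ for all $q$ and $\lambda$. So the multiples of $\mathbf g$ solve \eqref{system}.

\emph{Step 2.} Complete $g$ to a basis $g,e_1,\dots,e_n$ of $\R_d[x]$, and set
\[
D(\lambda):=\det\big(M_\lambda(ge_i,e_j)\big)_{i,j=1}^n,\qquad\Sigma:=\{\lambda\in\C_0: D(\lambda)=0\}.
\]
On $\p G$ we have $\p_\nu(ge_i)=e_i\,\p_\nu g$, so \eqref{limit} gives
\[
\lim_{\lambda\to\infty}\lambda^nD(\lambda)=\det\Big(\int_{\p G}e_ie_j\,\p_\nu g\,d\sigma\Big)_{i,j=1}^n .
\]
As $G$ is one-signed, this is, up to sign, the Gram determinant of $e_1,\dots,e_n$ in $L^2(\p G,|\nabla g|\,d\sigma)$. It is not zero, because no nontrivial combination of the $e_j$ is a multiple of $g$. Thus the holomorphic function $D$ has no zeros near infinity, and $\Sigma$ is bounded and discrete in $\C_0$.

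Let $\lambda\notin\Sigma$, and let $p=c_0g+\sum_jc_je_j$ solve \eqref{system}. Since $ge_i\in\R_{2d}[x]$,
\[
0=M_\lambda(ge_i,p)=\sum_{j=1}^nM_\lambda(ge_i,e_j)\,c_j,\qquad i=1,\dots,n .
\]
Because $D(\lambda)\ne0$, we get $c_1=\dots=c_n=0$, that is, $p=c_0g$.
\end{proof}

In case (b) the positivity of the Gram matrix is replaced by the following statement, which is proved in Section \ref{s:sign}.

\begin{proposition}\label{prop}
Let $G$ be an algebraic domain of degree $d$, and let $p\in\R_d[x]$. If $\int_{\p G}p\,r\,\p_\nu g\,d\sigma=0$ for all $r\in\R_{5d-6}[x]$, then $p$ is a constant multiple of $g$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} in case \textup{(b)}]
By Proposition \ref{prop}, the matrix with entries $\int_{\p G}x^\gamma e_j\,\p_\nu g\,d\sigma$, where $|\gamma|\le5d-6$ and $1\le j\le n$, has rank $n$. Choose monomials $u_1,\dots,u_n$ indexing $n$ independent rows. Then repeat the proof above with $gu_i\in\R_{6d-6}[x]$ in place of $ge_i$.
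\end{proof}

\begin{remark}
Since $\Sigma$ is bounded, it has only finitely many points outside any neighbourhood of $[-1/2,1/2]$.
\end{remark}

\section{Domains that are not one-signed}\label{s:sign}

Here we prove Proposition \ref{prop}. Vanishing moments make a Cauchy transform decay, and a differential equation limits how fast it can decay. This principle is known in one variable from the work of Kisunko \cite{Kis} and of Batenkov and Binyamini \cite{BB}. We apply it on a plane curve, using the classical residue pairing and Cauchy kernel of the curve. The special form of the density is essential, since no such bound exists for general signed measures on a curve; see \cite{W}. In this section the coordinates are written $(x,y)$.

\begin{proof}[Proof of Proposition \ref{prop}]
Suppose that $p$ satisfies the hypothesis and is not a multiple of $g$.

\emph{Step 1. A measure on one irreducible component.}
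Since $g$ is square-free, we can write $g=ch$, where $h$ is irreducible over $\R$ and divides neither $p$ nor $c$. Let $m=\deg h\le d$. After a rotation, and after moving a constant from $h$ to $c$, we may assume that $h$ is monic of degree $m$ in $y$.

The set $\Gamma:=\p G\cap\{c\ne0\}$ is nonempty, because $g$ does not divide $c$. So $\Gamma$ has positive length, and $h=0$ on it. It follows that $h$ is irreducible over $\C$: otherwise it would split into two coprime conjugate factors and have finitely many real zeros. Put
\[
f:=p\,c^2|\nabla h|^2,\qquad d\mu:=p\,c^2\,\p_\nu h\,d\sigma\ \text{ on }\p G,\qquad X:=h_y\p_x-h_x\p_y .
\]
Then $\deg f\le3d-2$, and $\mu$ is a real measure carried by $\Gamma$. The gradient of $h$ has finitely many zeros on $\Gamma$, so $h$ does not divide $|\nabla h|^2$, and hence does not divide $f$. Thus $f$ has finitely many zeros on $\Gamma$. As $f=pc^2(\p_\nu h)^2$ a.e.\ on $\Gamma$, we have $\mu\neq0$.

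On $\Gamma$ we have $\p_\nu g=c\,\p_\nu h$. Taking $r=cu$ in the hypothesis gives
\begin{equation}\label{mom}
\int u\,d\mu=0\qquad\text{whenever }\deg u\le4d+m-6 .
\end{equation}
Let $T=(-\nu_2,\nu_1)$ be the unit tangent. On $\Gamma$ we have $X=-(\p_\nu h)\,\p_T$ a.e., and on $\p G\setminus\Gamma$ we have $f=0$. Hence, for every polynomial $u$,
\begin{equation}\label{stokes}
\int(fXu+2uXf)\,d\mu=-\int_{\p G}\p_T(f^2u)\,d\sigma=0 .
\end{equation}

\emph{Step 2. The Cauchy transform.}
Consider functions $H=\sum_kH_k(x)y^k$ that are polynomial in $y$, with coefficients meromorphic at $x=\infty$. Let $\deg H$ be the largest $j+k$ such that $x^jy^k$ occurs in the Laurent expansion of $H$. Division by $h$ leaves a remainder of degree less than $m$ in $y$ and of total degree at most $\deg H$. Let $\tau(H)$ be the coefficient of $x^{-1}y^{m-1}$ in this remainder. Equivalently,
\[
\tau(H)=\frac1{(2\pi i)^2}\oint_{|x|=R}\oint_{|y|=R'}\frac Hh\,dy\,dx,\qquad R'\gg R\gg1 .
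\]
Since $XH/h=\p_x(Hh_y/h)-\p_y(Hh_x/h)$, we have
\begin{equation}\label{tauX}
\tau(XH)=0 .
\end{equation}

Define
\begin{equation}\label{Phi}
\Phi(x,y):=\int\frac{h(s,y)-h(s,t)}{y-t}\;\frac{d\mu(s,t)}{x-s}.
\end{equation}
This is a polynomial in $y$ of degree less than $m$, whose coefficients are holomorphic in $x$ outside a compact interval $J\subset\R$. For every polynomial $u$,
\begin{equation}\label{repr}
\tau(u\Phi)=\int u\,d\mu .
\end{equation}
To see this, fix $(s,t)\in\Gamma$, so that $h(s,t)=0$. The $y$-integral
\[
\frac1{2\pi i}\oint\frac{u(x,y)\,h(s,y)}{h(x,y)\,(y-t)}\,dy
\]
is a coefficient of a remainder modulo $h$, and so is a polynomial in $x$. The $x$-integral against $1/(x-s)$ evaluates this polynomial at $x=s$, where it equals $u(s,t)$. Integrating with respect to $\mu$ gives \eqref{repr}.

The coefficient of $x^{-j-1}y^k$ in $\Phi$ is the $\mu$-integral of a polynomial of degree at most $j+m-1-k$. By \eqref{mom}, it vanishes unless $j-k\ge4d-4$. Therefore
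\begin{equation}\label{decay}
\deg\Phi\le3-4d<0 .
\end{equation}

\emph{Step 3. A Wronskian vanishes.}
Let $U:=fX\Phi-\Phi Xf$. For every polynomial $u$,
\[
uU=X(fu\Phi)-(fXu+2uXf)\,\Phi ,
\]
so $\tau(uU)=0$ by \eqref{tauX}, \eqref{repr} and \eqref{stokes}. The operator $X$ raises degrees by at most $m-2$, so \eqref{decay} gives
\[
\deg U\le(3d-2)+(m-2)+(3-4d)=m-d-1<0 .
\]
Let $\sum_{k<m}U_k(x)y^k$ be the remainder of $U$ modulo $h$, and suppose it is not zero. Take the largest $k$ with $U_k\ne0$, and let $ax^{-j}$ be the leading term of $U_k$. Then $j\ge1$, and the polynomial $u=x^{j-1}y^{m-1-k}$ gives $\tau(uU)=a\ne0$, a contradiction. So all the $U_k$ vanish near infinity, and by analytic continuation on all of $\C\setminus J$. Thus $U=0$ at each complex point of $\{h=0\}$ with $x\notin J$.

\emph{Step 4. The measure vanishes.}
Let $C:=\{(x,y)\in\C^2: h=0,\ fh_y\ne0\}$. This is an irreducible complex curve with finitely many points removed, including all its singular points, so it is a connected Riemann surface. On $C$ the function $x$ is a local coordinate, and $X=h_y\,d/dx$.

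For $(x,y)\in C$ and $(s,t)\in\Gamma$, the kernel in \eqref{Phi} can also be written as
\[
\frac{h(s,y)-h(x,y)}{x-s}\cdot\frac1{y-t},
\]
where the first factor is a polynomial. Hence $\Phi$ defines a holomorphic function on the part of $C$ where $x$ or $y$ is not real, that is, on $C\setminus\R^2$. By Step 3 and continuity, $X(\Phi/f)=0$ there. So $\Phi/f$ is locally constant on $C\setminus\R^2$.

Near a real point, $C$ is a graph over a disk centred on the real $x$-axis, and its real points are those over the real diameter. Since $\mu$ is real, the constant values of $\Phi/f$ over the two half-disks are complex conjugates. Thus $|\Phi/f|$ extends to a locally constant function on $C$, and so it equals a constant $\kappa$.

For large nonreal $x$, the roots $y_1,\dots,y_m$ of $h(x,\cdot)$ are distinct, give points of $C$, and are $O(|x|)$. By \eqref{decay}, $\Phi(x,y_j)\to0$ as $x\to\infty$. If $\kappa>0$, then also $f(x,y_j)\to0$. The resultant $\prod_jf(x,y_j)$ is a polynomial in $x$, so it would vanish identically. This is impossible, because $h$ is irreducible and does not divide $f$.

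Hence $\kappa=0$. For large nonreal $x$, the polynomial $\Phi(x,\cdot)$ then has $m$ distinct zeros and degree less than $m$, so $\Phi=0$. By \eqref{repr} all moments of $\mu$ vanish, and the Weierstrass approximation theorem gives $\mu=0$. This contradicts Step 1.
\end{proof}

\section{Conclusion}\label{s:end}

Wherever the normal formula used in \cite{APST} is valid, the identification theorem follows from one Gram determinant and the fact that a nonzero holomorphic function has isolated zeros. For every other Lipschitz algebraic domain, the minimal polynomial is still determined by GPTs of order linear in $d$.

We leave open whether $6d-6$ can be lowered to $2d$ for all of these domains. By the argument of Section \ref{s:main}, this is possible for any given $G$ whose matrix $\big(\int_{\p G}x^\beta\,\p_\nu x^\alpha\,d\sigma\big)_{|\alpha|\le2d,\,|\beta|\le d}$ has rank $r_d-1$.

\end{document}
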